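\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\id}{\operatorname{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\noindent{\bf\LARGE On the fixed point property of products of Alexandroff spaces}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the product problem for ordered sets of finite width: if $X$ and $Y$ have the fixed point property and $X$ has finite width, then $X\times Y$ has the fixed point property. No completeness is assumed, and nothing further is required of $Y$. Such a result was known for chain-complete $X$ and, by a theorem of M. S. Roddy, for width at most three. We obtain the same conclusion when $X$ is well partially ordered, and when $X$ has finite height and one of the factors has finite diameter.

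The main tool is a version of the dismantling of an Alexandroff space to its core in which the retractions take ideals and filters as values. It reduces every space without infinite antichains to a finite one in two steps.
\end{abstract}

\section{Introduction}

A $T_0$ Alexandroff space is the same thing as a poset, and its continuous self-maps are the order-preserving ones. It has the \textit{fixed point property} if each of these maps fixes a point. The \textit{product problem} asks whether this property passes from $X$ and $Y$ to $X\times Y$. It is the order-theoretic form of a question of Kuratowski on topological spaces (see \cite{brown}) and one of the central problems in the fixed point theory of ordered sets (see \cite{schroder}).

Early results, such as those of Rutkowski \cite{rutkowski} and of Duffus and Sauer \cite{duffus-sauer}, assume a stronger fixed point property of one factor; a topological account of this approach is given by Szymik \cite{szymik}. The finite case was settled by Roddy \cite{roddy1}. By a theorem of Li and Milner \cite{li-milner}, a chain-complete poset without infinite antichains dismantles to a finite one, and Roddy's theorem extends to the case where one factor is of this kind and the other is arbitrary; see \cite{rrs} and Niederle's proof in \cite{niederle}. However, the fixed point property does not imply chain-completeness, even in width two. Without completeness, Roddy \cite{roddy2} solved the problem for width three. As far as we know, every larger width has remained open. We prove the following.

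\medskip
\noindent\textbf{Main Theorem.} \textit{Let $X$ and $Y$ be posets with the fixed point property. Then $X\times Y$ has the fixed point property in each of these cases:
\begin{enumerate}
\item $X$ has finite width;
\item $X$ or its dual is well partially ordered;
\item $X$ has finite height, and $X$ or $Y$ has finite diameter.
\end{enumerate}}

Our starting point is Kukie{\l}a's treatment \cite{kukiela} of the cores of infinite Alexandroff spaces, which extends the work of Stong \cite{stong}. There a space is reduced by a \textit{standard sequence} of retractions, each of which moves many points at once, alternately down and up. Two things go wrong if this method is applied to a space that is not chain-complete. A point that is pushed upwards may have no place at which to stop. Also, the retractions need not reflect the fixed point property: the chain $\mathbb{N}$ retracts downwards to a point. We deal with the first difficulty by letting the retractions take values in ideals and filters. They then yield approximate fixed points, in the sense of a product topology. We deal with the second by showing that an approximate fixed point allows both factors to be made smaller, which cannot go on for ever.

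Section \ref{sec:prelim} contains notation and two standard facts. In Section \ref{sec:tame} we introduce tame spaces, a class which covers the first two cases of the Main Theorem. Section \ref{sec:maps} is about self-maps of products and includes the proof of the third case. Finite cores are constructed in Section \ref{sec:cores} and used there to find approximate fixed points. The proof for tame spaces is completed in Section \ref{sec:main}. The last section gives some consequences and describes two cases which we have not been able to decide.

\section{Preliminaries}\label{sec:prelim}

A \textit{space} means a $T_0$ Alexandroff space, regarded as a poset, and a \textit{map} between posets means an order-preserving function. Products are ordered coordinatewise. We write $x\sim x'$ if $x\leq x'$ or $x'\leq x$. For $B\subseteq X$ we let $B\dn$ and $B\up$ be the down-set and the up-set generated by $B$, and we write $x\dn$ and $x\up$ when $B=\{x\}$. The dual of $X$ is denoted by $X^{op}$. We use the axiom of choice freely.

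A set is \textit{directed} if it is nonempty and contains an upper bound of any two of its elements. An \textit{ideal} is a directed down-set, and a \textit{filter} is an ideal of the dual. The \textit{width} of $X$ is the supremum of the sizes of its antichains. We say that $X$ has \textit{height} at most $h$ if its chains have at most $h+1$ elements. It has \textit{diameter} at most $\delta$ if any two points are the ends of a sequence $x_0\sim x_1\sim\dots\sim x_\delta$, where repetitions are allowed. The ascending and descending chain conditions are abbreviated to ACC and DCC. A space is \textit{well partially ordered} if it satisfies DCC and has no infinite antichain.

By Ramsey's theorem, every infinite sequence in a space without infinite antichains has a subsequence which is constant, strictly increasing or strictly decreasing. Recall also that a space with the fixed point property is nonempty and connected, and that its retracts have the fixed point property.

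The first lemma goes back to Erd\H{o}s and Tarski \cite{erdos-tarski}.

\begin{lemma}\label{ideals}
Let $X$ have no infinite antichain.
\begin{enumerate}
\item Every subset of $X$ is a finite union of directed sets. Hence every down-set is a finite union of ideals.
\item If $I$ is an ideal and $I\subseteq B\dn$, then $I\subseteq B'\dn$ for some directed $B'\subseteq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part it is enough to treat $X$ itself. Call $e$ \textit{free} if $e\up$ is directed. Suppose no free point lies above $x_0$. Then we can choose inductively $a_{n+1},x_{n+1}\geq x_n$ without a common upper bound, and the $a_n$ form an infinite antichain. So every point is below a free one. Let $E$ be a maximal set of free points no two of which have a common upper bound. Then $E$ is finite, and the ideals $(e\up)\dn$, $e\in E$, cover $X$.

For the second part, write $B$ as a union of directed sets $B_1,\dots,B_t$. If there were points $x_i\in I\smallsetminus B_i\dn$ for all $i$, then an upper bound of them in $I$ would not lie in $B\dn$.
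\end{proof}

Let $C,D$ be chains in a space $Y$, possibly empty. We write $C\leq D$ if $c\leq d$ for all $c\in C$ and $d\in D$. In this case $[C,D]$ denotes the set of points of $Y$ that are upper bounds of $C$ and lower bounds of $D$. The next argument is familiar from Davis's converse \cite{davis} of Tarski's fixed point theorem.

\begin{lemma}\label{cuts}
If $Y$ has the fixed point property, then so does $[C,D]$. In particular, so do $y\up$, $y\dn$ and the intervals $[y,y']$ with $y\leq y'$.
\end{lemma}
\begin{proof}
Let $Y'=[C,\emptyset]$ and suppose that $h:Y'\to Y'$ has no fixed point; here $Y'$ may be empty. Choose a well-ordered cofinal subset $C_0$ of $C$. For $y\notin Y'$ let $h(y)$ be the least $c\in C_0$ with $c\not\leq y$. This element increases with $y$ and lies below every point of the up-set $Y'$. So we have extended $h$ to a map $Y\to Y$ without fixed points, which is impossible. Thus $Y'$ has the fixed point property. Now apply the dual statement to the chain $D$ in $Y'$.
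\end{proof}

\section{Tame spaces}\label{sec:tame}

We isolate the consequence of finite width that the proof needs.

\begin{definition}
A directed set $S$ is \textit{tame} if it contains a point $s$ with the following property: for every $x\in S$ there is an $x'\in S$ such that each $u\in S$ with $u\geq s$ satisfies $u\geq x$ or $u\leq x'$. A space is \textit{tame} if it has no infinite antichain and all its directed subsets are tame.
\end{definition}

Thus in a tame directed set every unbounded subset lying above $s$ is cofinal. Subspaces of tame spaces are tame.

\begin{proposition}\label{classes}
Spaces of finite width are tame. So are the duals of well partially ordered spaces.
\end{proposition}
\begin{proof}
Let $S$ be a directed set of finite width. By Dilworth's theorem \cite{dilworth}, a poset of finite width $w$ is a union of $w$ chains, so write $S=C_1\cup\dots\cup C_w$. For each $C_i$ that is not cofinal in $S$ pick a point of $S\smallsetminus C_i\dn$, and let $s\in S$ be an upper bound of the points picked. Given $x\in S$, choose $e_i\geq x$ in each cofinal $C_i$, and let $x'\in S$ be an upper bound of the $e_i$. A point $u\geq s$ of $S$ lies in a cofinal $C_i$. Hence $u\geq e_i\geq x$ or $u\leq e_i\leq x'$.

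A directed set with ACC has a greatest element, which serves as $s$.
\end{proof}

The spaces in this proposition need not be chain-complete, even if they have the fixed point property.

\begin{example}\label{incomplete}
Let $S$ be a space which has an infinite chain and in which every set $s\dn$ is finite. Let $T$ be a finite space with the fixed point property and without a least element, for instance two incomparable points below a third. Form $X$ by placing all of $T$ above all of $S$. An infinite chain of $S$ has $T$ as its set of upper bounds, so it has no supremum.

Yet every map $f:X\to X$ has a fixed point. This is clear if $f(T)\subseteq T$. Otherwise $f(t)=s\in S$ for some $t\in T$. Then $f(s)\leq s$, and the iterates of $s$ decrease in the finite set $s\dn$.

If $S$ consists of antichains of size $w$ stacked in order type $\omega$, then $X$ has finite width at least $w$. If $S=\mathbb{N}\times\mathbb{N}$, then $X$ is well partially ordered and has infinite width.
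\end{example}

\section{Maps on products}\label{sec:maps}

In this section $X$ and $Y$ have the fixed point property, and
\[F=(f,g):X\times Y\to X\times Y\]
is a map. We write $f_y(x)=f(x,y)$.

We begin with spaces of finite height. The idea of shortening the distance to a fixed point step by step is Roddy's \cite{roddy1}. In an infinite space no iterate of $f_y$ need be a retraction, so we start with a supply of iterations and spend $h$ of them at each step.

\begin{theorem}\label{height}
If $X$ has finite height and $X$ or $Y$ has finite diameter, then $F$ has a fixed point. In particular, this is so if $X$ is finite.
\end{theorem}
\begin{proof}
Let $h$ bound the height of $X$, and let $\delta$ bound the diameter of one of the factors. We use the following observation.
\begin{itemize}
\item[$(*)$] If $f_y(p)=p$ and $y'\sim y$, then $f_{y'}^h(p)$ is a fixed point of $f_{y'}$ comparable to $p$.
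\end{itemize}
Indeed, $f_{y'}(p)\sim p$, so the iterates of $p$ under $f_{y'}$ are monotone and stop after at most $h$ steps.

Choose $y_0\in Y$ and a fixed point $c$ of $f_{y_0}$. For every $y\in Y$ there is a sequence $c=c_0\sim\dots\sim c_\delta$ ending in a fixed point of $f_y$. This is clear if $X$ has diameter at most $\delta$. Otherwise apply $(*)$ along a sequence joining $y_0$ to $y$.

We show by downward induction that for $k=\delta,\dots,0$ there exist $y\in Y$ and $c_0\sim\dots\sim c_k$ in $X$ with
\[f_y(c_k)=c_k\qquad\text{and}\qquad g\big(f_y^{kh}(c_0),y\big)=y.\]
For $k=\delta$ take a fixed point of the map $y\mapsto g(f_y^{\delta h}(c),y)$. Suppose the statement holds for some $k\geq1$. By duality we may assume $c_0\leq c_1$. Then the map $y'\mapsto g(f_{y'}^{kh}(c_1),y')$ sends $y\up$ into itself, so by Lemma \ref{cuts} it has a fixed point $y'\geq y$. Put $c_i'=f_{y'}^h(c_{i+1})$ for $0\leq i<k$. By $(*)$, the points $y'$ and $c_0',\dots,c'_{k-1}$ satisfy the statement for $k-1$.

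For $k=0$ the statement says that $F(c_0,y)=(c_0,y)$.
\end{proof}

When there are infinite chains, iterating $F$ from a point comparable to its image need not lead to a fixed point. It does lead to a smaller invariant product, and for this a weaker condition suffices.

\begin{definition}
An \textit{up-ladder} of $F$ is a sequence $z_0\leq z_1\leq\dots$ in $X\times Y$ such that $F(z_{n+1})\geq z_n$ for all $n$. \textit{Down-ladders} are defined dually. A \textit{ladder} is an up-ladder or a down-ladder.
\end{definition}

Note that if $z\sim F(z)$, then the constant sequence at $z$ is a ladder.

\begin{proposition}\label{minimal}
If $F$ has no fixed point, then there are subspaces $X'\subseteq X$ and $Y'\subseteq Y$ with the fixed point property such that $F$ restricts to a self-map of $X'\times Y'$ which has no ladder.
\end{proposition}
\begin{proof}
Consider the pairs of chains $C\leq D$ in $X\times Y$ such that $F$ maps $[C,D]$ into itself, ordered by inclusion in both entries. The pair $(\emptyset,\emptyset)$ is one of them. The union of a chain of such pairs is again such a pair, since an intersection of invariant sets is invariant. Let $(C,D)$ be a maximal pair. Projecting $C$ and $D$ to the factors, we see that $[C,D]=X'\times Y'$, where $X'$ and $Y'$ have the fixed point property by Lemma \ref{cuts}.

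Suppose $(z_n)$ is an up-ladder in $[C,D]$. Then $C'=C\cup\{z_n:n\geq0\}$ is a chain and $C'\leq D$. If $w\in[C',D]$, then $F(w)\in[C,D]$ and $F(w)\geq F(z_{n+1})\geq z_n$ for all $n$. So $[C',D]$ is invariant, and $C'=C$ by maximality. Thus the first term $z_0$ of any up-ladder in $[C,D]$ is the least element of $[C,D]$. In particular $z_0\leq F(z_0)$, so the constant sequence at $F(z_0)$ is an up-ladder too. Hence $F(z_0)=z_0$, a contradiction. Down-ladders are excluded dually.
\end{proof}

From now on $Y$ enters only through the set
\[Z=\{(x,y)\in X\times Y: g(x,y)=y\}\]
and the two maps $\pi,f:Z\to X$, where $\pi(x,y)=x$.

\begin{lemma}\label{lifting}
Let $z\in Z$ and $x\in X$.
\begin{enumerate}
\item If $x\geq\pi(z)$, then there is a $z'\in Z$ with $z'\geq z$ and $\pi(z')=x$. The dual statement also holds.
\item If $z\leq z''\in Z$ and $\pi(z)\leq x\leq\pi(z'')$, then there is a $z'\in Z$ with $z\leq z'\leq z''$ and $\pi(z')=x$.
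\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ and $y''$ be the second coordinates of $z$ and $z''$. The map $g(x,\cdot)$ sends $y\up$ into itself in the first case, and $[y,y'']$ into itself in the second. Apply Lemma \ref{cuts}.
\end{proof}

\section{Cores}\label{sec:cores}

Throughout this section $X$ is a nonempty space without infinite antichains. We first construct a substitute for an up-retraction that moves all points as far as they can go.

\begin{definition}
An \textit{inflation} of $X$ is a map $u$ from $X$ to the set of its ideals, ordered by inclusion, such that $x\in u(x)$ for all $x$.
\end{definition}

The map $x\mapsto x\dn$ is an inflation. If $u,u'$ are inflations, then so is
\[(u*u')(x)=\bigcup_{x'\in u'(x)}u(x'),\]
and $(u*u')(x)$ contains both $u(x)$ and $u'(x)$. So the inflations form a directed set, and their pointwise union is the greatest inflation. (This device is due to Pataraia; see \cite{escardo}.) We denote the greatest inflation by $U$. Since $U*U=U$,
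\begin{equation}\label{idempotent}
x'\in U(x)\quad\text{implies}\quad U(x')\subseteq U(x).
\end{equation}

\begin{lemma}\label{acc}
Every ideal $I$ contains a point $x$ with $I\subseteq U(x)$. Consequently the poset $J=\{U(x):x\in X\}$ satisfies ACC.
\end{lemma}
\begin{proof}
Suppose some ideal has no such point. The union of a chain of such ideals has no such point either, so there is a maximal one, $I$. Let
\[B=\{b\in X\smallsetminus I: I\not\subseteq U(b)\}.\]
Assume $I\subseteq B\dn$. By Lemma \ref{ideals} there is a directed $B'\subseteq B$ with $I\subseteq B'\dn$. The ideal $B'\dn$ is strictly larger than $I$, so $B'\dn\subseteq U(x)$ for some $x\in B'\dn$. Taking $b\in B'$ above $x$ gives $I\subseteq U(b)$, contrary to $b\in B$.

So there is an $x_0\in I\smallsetminus B\dn$. Define
\[u(x)=\begin{cases} x\dn & \text{if } x\not\geq x_0,\\ I & \text{if } x\geq x_0 \text{ and } x\in I,\\ U(x) & \text{if } x\geq x_0 \text{ and } x\notin I.\end{cases}\]
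In the third case $x\notin B$, so $I\subseteq U(x)$. It follows that $u$ is an inflation. Hence $I=u(x_0)\subseteq U(x_0)$, a contradiction.

Now let $U(x_1)\subseteq U(x_2)\subseteq\dots$ have union $I$, and choose $x\in I$ with $I\subseteq U(x)$. Then $x\in U(x_n)$ for some $n$, and $I\subseteq U(x_n)$ by \eqref{idempotent}.
\end{proof}

As an image of $X$, the poset $J$ has no infinite antichain. The dual construction therefore applies to it. It gives a map $D$ from $J$ to the set of filters of $J$, ordered by reverse inclusion, such that $I\in D(I)$ for all $I\in J$.

\begin{definition}
The \textit{ideal core} of $X$ is the poset $K=\{D(I):I\in J\}$. We write $r=D\circ U:X\to K$.
\end{definition}

The space $K$ may still have beat points; we shall not need to remove them. The following is a counterpart of the Li--Milner theorem which does not assume completeness.

\begin{proposition}\label{finite}
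The ideal core is finite.
\end{proposition}
\begin{proof}
It has no infinite antichain, and it satisfies DCC by the dual of Lemma \ref{acc}. Since $J$ satisfies ACC and has no infinite antichain, every sequence $(I_n)$ in $J$ has terms $I_m\supseteq I_n$ with $m<n$. So $(D(I_n))$ is never strictly increasing, and $K$ satisfies ACC as well.
\end{proof}

To compare $r$ with the identity we need a space containing points, ideals and filters of ideals. We use the order compactification (cf. \cite{nachbin}), in the following concrete form. Let $\mathcal{U}$ be the family of all up-sets of $X$. Give $\{0,1\}^{\mathcal{U}}$ the coordinatewise order and the product of the discrete topologies. In the rest of this section topological terms refer to this compact topology. Identify $x\in X$ with the function whose value at $A$ is $1$ exactly when $x\in A$. This is an order embedding. Let $\hX$ be the closure of $X$. Thus for each $p\in\hX$ and each finite $\cA\subseteq\mathcal{U}$ some point of $X$ agrees with $p$ on $\cA$. Passing to complements shows that the construction is self-dual.

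If $S\subseteq\hX$ is directed, then all sufficiently large members of $S$ agree with its coordinatewise supremum on a given finite $\cA$. So this supremum lies in the closure of $S$. The dual holds for infima. Hence for $I\in J$ and $c\in K$ we may define points of $\hX$ by
\[[I]=\sup I,\qquad [c]=\inf\{[I]:I\in c\}.\]

\begin{lemma}\label{section}
For every finite $\cA\subseteq\mathcal{U}$ there is a map $v:K\to X$ such that $r\circ v=\id_K$ and $v(c)$ agrees with $[c]$ on $\cA$ for all $c\in K$.
\end{lemma}
\begin{proof}
Let $I=U(x)$. By \eqref{idempotent}, every $x'\in I$ above $x$ has $U(x')=I$. So all sufficiently large $x'\in I$ satisfy $U(x')=I$ and agree with $[I]$ on $\cA$. Dually, for all sufficiently small $I\in c$ we have $D(I)=c$, and $[I]$ agrees with $[c]$ on $\cA$.

Working down through the finite poset $K$, choose for each $c$ a member $I_c\in c$ which is this small and is contained in $I_{c'}$ for all $c'>c$. This is possible because $c$ is a filter and $c'\subseteq c$. Then, working up through $K$, choose $v(c)\in I_c$ which is sufficiently large and lies above $v(c')$ for all $c'<c$. This is possible because $I_c$ is an ideal containing each $I_{c'}$ with $c'<c$.
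\end{proof}

Every map $w:X\to\hX$ extends to a continuous map $\widehat{w}:\hX\to\hX$ by the formula
\[\widehat{w}(p)(A)=p\big(\{x\in X:w(x)(A)=1\}\big).\]
Indeed, the set on the right is an up-set, so the formula defines a continuous order-preserving function into $\{0,1\}^{\mathcal{U}}$. It agrees with $w$ on $X$ and therefore takes values in $\hX$. Let $\alpha$ and $\beta$ be the extensions of $x\mapsto[U(x)]$ and $x\mapsto[r(x)]$. We have $x\leq[U(x)]\geq[r(x)]$ for $x\in X$, so by density
\begin{equation}\label{fence}
\id_{\hX}\leq\alpha\geq\beta.
\end{equation}
These two inequalities take the place of a dismantling.

We now return to products. For the rest of the section assume that $X$ and $Y$ have the fixed point property, and let $F$ and $Z$ be as in Section \ref{sec:maps}. Let $R\subseteq\hX\times\hX$ be the closure of $\{(\pi(z),f(z)):z\in Z\}$.

\begin{lemma}\label{limit-lifting}
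If $(p,q)\in R$ and $p\leq p'\in\hX$, then $(p',q')\in R$ for some $q'\geq q$. The dual statement also holds.
\end{lemma}
\begin{proof}
Let $\cA\subseteq\mathcal{U}$ be finite. Let $E$ be the set of points of $X$ that agree with $p'$ on $\cA$, and put $A_0=X\smallsetminus E\dn$. A point of $X$ agreeing with $p'$ on $\cA\cup\{A_0\}$ lies in $E$. So $p'(A_0)=0$, and hence $p(A_0)=0$.

Choose $z\in Z$ such that $\pi(z)$ agrees with $p$ on $A_0$ and $f(z)$ agrees with $q$ on $\cA$. Then $\pi(z)\in E\dn$, so Lemma \ref{lifting} gives a $z'\geq z$ in $Z$ with $\pi(z')\in E$. The pair $(\pi(z'),f(z'))$ shows that the closed set
\[\{(p'',q'')\in R: p''(A)=p'(A)\text{ and }q''(A)\geq q(A)\text{ for all }A\in\cA\}\]
is nonempty. These sets decrease as $\cA$ grows, so by compactness they have a common point.
\end{proof}

\begin{lemma}\label{coincidence}
Let $h:\hX\to\hX$ be order-preserving. If some $(p,q)\in R$ satisfies $p\sim h(q)$, then some $(p,q)\in R$ satisfies $p=h(q)$.
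\end{lemma}
\begin{proof}
By duality assume that $M=\{(p,q)\in R:p\leq h(q)\}$ is nonempty. The supremum $(p,q)$ of a nonempty chain of pairs $(p_i,q_i)\in M$ lies in the closed set $R$. It lies in $M$, since $p_i\leq h(q_i)\leq h(q)$ for all $i$. So $M$ has a maximal element $(p,q)$. By Lemma \ref{limit-lifting}, $(h(q),q')\in R$ for some $q'\geq q$. This pair belongs to $M$, so $p=h(q)$.
\end{proof}

\begin{theorem}\label{approximate}
There is a $p\in\hX$ with $(p,p)\in R$.
\end{theorem}
\begin{proof}
Let $\cA\subseteq\mathcal{U}$ be finite and take $v$ from Lemma \ref{section}. The finite space $K$ is a retract of $X$, so it has the fixed point property. By Theorem \ref{height} the map
\[(c,y)\mapsto\big(r(f(v(c),y)),\,g(v(c),y)\big)\]
on $K\times Y$ has a fixed point $(c,y)$. Then $z=(v(c),y)$ lies in $Z$, and $\beta(f(z))=[c]$ agrees with $\pi(z)$ on $\cA$. Since $R$ is compact and $\beta$ is continuous, it follows that $p=\beta(q)$ for some $(p,q)\in R$.

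By \eqref{fence} this pair satisfies $p\leq\alpha(q)$. Lemma \ref{coincidence} gives a pair $(p',q')\in R$ with $p'=\alpha(q')\geq q'$. A second application of the lemma, with $h=\id_{\hX}$, finishes the proof.
\end{proof}

\section{Products with a tame factor}\label{sec:main}

It remains to turn the approximate fixed point of Theorem \ref{approximate} into a ladder. In the next four lemmas $X$ and $Y$ have the fixed point property, $X$ has no infinite antichain, and $F$ is a self-map of $X\times Y$ \textit{without ladders}. Since $F$ fixes the second coordinate of each point of $Z$, the last assumption has the following consequences, together with their duals.
\begin{itemize}
\item[(L1)] No $z\in Z$ satisfies $f(z)\leq\pi(z)$.
\item[(L2)] No sequence $z_0\leq z_1\leq\dots$ in $Z$ satisfies $f(z_{n+1})\geq\pi(z_n)$ for all $n$.
\end{itemize}

\begin{definition}
An ideal $I$ of $X$ is \textit{recurrent} if for every $x\in I$ there is a $z\in Z$ with $\pi(z)\in I$ and $f(z)\geq x$. Dually, a filter $\Phi$ is \textit{recurrent} if for every $x\in\Phi$ there is a $z\in Z$ with $\pi(z)\in\Phi$ and $f(z)\leq x$.
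\end{definition}

\begin{lemma}\label{exists}
There is a recurrent ideal or a recurrent filter.
\end{lemma}
\begin{proof}
Take $p$ with $(p,p)\in R$, and put
\[I=\{x\in X:p(x\up)=1\},\qquad \Phi=\{x\in X:p(X\smallsetminus x\dn)=0\}.\]
Then $I$ is a down-set and $\Phi$ is an up-set. Suppose that $p(X\smallsetminus I)=1$ and $p(\Phi)=0$. Choose inductively $x_n\in X$ agreeing with $p$ on $X\smallsetminus I$, on $\Phi$, and on the sets $x_j\up$ and $X\smallsetminus x_j\dn$ for $j<n$. No $x_j$ lies in $I\cup\Phi$. Hence $x_n\notin x_j\up$ and $x_n\notin x_j\dn$ for $j<n$, and we have an infinite antichain.

So by duality we may assume $p(X\smallsetminus I)=0$. Let $S\subseteq I$ be finite, possibly empty. There is a $z\in Z$ such that both $\pi(z)$ and $f(z)$ agree with $p$ on $X\smallsetminus I$ and on $x\up$ for all $x\in S$. Both points then lie in $I$ and are upper bounds of $S$. Thus $I$ is a recurrent ideal.
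\end{proof}

The union of a chain of recurrent ideals is recurrent. So every recurrent ideal is contained in a maximal one.

\begin{lemma}\label{maximal}
A maximal recurrent ideal $I$ contains a point $x_0$ such that every $z\in Z$ with $\pi(z)\in I$ and $f(z)\geq x_0$ has $f(z)\in I$.
\end{lemma}
\begin{proof}
Let $B=\{f(z):z\in Z,\ \pi(z)\in I\}\smallsetminus I$. If $I\subseteq B\dn$, then $I\subseteq B'\dn$ for some directed $B'\subseteq B$. The ideal $B'\dn$ is recurrent by the definition of $B$, and it is strictly larger than $I$. This is impossible, so we can take $x_0\in I\smallsetminus B\dn$.
\end{proof}

\begin{lemma}\label{not-tame}
A maximal recurrent ideal is not tame.
\end{lemma}
\begin{proof}
Let $I$ and $x_0$ be as in Lemma \ref{maximal}, and suppose $s\in I$ witnesses that $I$ is tame. By recurrence there is a $z_0\in Z$ with $\pi(z_0)\in I$ and $f(z_0)\geq x_0,s$.

Suppose $z_n\geq z_0$ has been chosen in $Z$ with $\pi(z_n)\in I$. Apply tameness to $x=\pi(z_n)$ to obtain $x'\in I$. Enlarging $x'$, we may assume $x'\geq x$. By Lemma \ref{lifting} there is a $z_{n+1}\geq z_n$ in $Z$ with $\pi(z_{n+1})=x'$. The point $f(z_{n+1})$ lies above $x_0$ and $s$, so it belongs to $I$. By (L1) it is not below $x'$. Hence $f(z_{n+1})\geq\pi(z_n)$. The sequence $(z_n)$ contradicts (L2).
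\end{proof}

For spaces of finite width these lemmas and their duals already give a contradiction. One more step lets us assume tameness on one side only.

\begin{lemma}\label{both}
A recurrent ideal exists if and only if a recurrent filter exists.
\end{lemma}
\begin{proof}
By duality it is enough to prove the ``only if'' part. Call a pair $(I,W)$ a \textit{trap} if $I$ is an ideal, $W$ is a nonempty subset of $Z$ with $\pi(W)\cup f(W)\subseteq I$, and for all $z\in W$ and $x\in I$ there is a $z'\in W$ with $z'\geq z$ and $\pi(z')\geq x$. If $I$ and $x_0$ are as in Lemma \ref{maximal}, then by Lemma \ref{lifting} the set $\{z\in Z:\pi(z)\in I,\ f(z)\geq x_0\}$ forms a trap with $I$.

We first show that every trap $(I,W)$ yields a trap $(I',W')$ with $I'\subsetneq I$. By (L2) there is a $z_0\in W$ such that $f(z)\not\geq\pi(z_0)$ for all $z\in W$ above $z_0$. Write the down-set $I\smallsetminus\pi(z_0)\up$ as a finite union of ideals. For one of them, $I'$, there is a $z_1\in W$ such that $f(z)\in I'$ for all $z\in W$ above $z_1$. For otherwise we could climb in $W$ from $z_0$ so that the value of $f$ leaves each of these ideals in turn, and a value that has left a down-set does not return to it. Put
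\[W'=\{w\in Z:\pi(w)\in I'\text{ and }w\leq z\text{ for some }z\in W\text{ with }z\geq z_1\}.\]
Then $\pi(W')\cup f(W')\subseteq I'$. Let $x\in I'$. Some $z\in W$ above $z_1$ has $\pi(z)\geq x$, so $W'$ is nonempty by the first part of Lemma \ref{lifting}. Next let $w\in W'$, with $z$ as in the definition of $W'$. Choose $x'\in I'$ above $x$ and $\pi(w)$, and then $z'\in W$ with $z'\geq z$ and $\pi(z')\geq x'$. The second part of Lemma \ref{lifting} gives a $w'\in Z$ with $w\leq w'\leq z'$ and $\pi(w')=x'$. This point lies in $W'$. So $(I',W')$ is a trap.

We thus obtain traps $(I_n,W_n)$ with $I_0\supsetneq I_1\supsetneq\dots$. Consider the up-set
\[\Phi=\{x\in X: I_n\subseteq x\dn\text{ for some }n\}.\]
It meets every $I_m$. Indeed, suppose that $\Phi\cap I_m=\emptyset$. Since each $I_n$ is directed, we can then choose inductively, for $n\geq m$, a point $x_n\in I_n\smallsetminus I_{n+1}$ which is below none of $x_m,\dots,x_{n-1}$. For $j<n$ we also have $x_j\not\leq x_n$, because $x_j\notin I_n$. This is an infinite antichain.

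Any two points of $\Phi$ are upper bounds of some $I_n$, and a point of $\Phi\cap I_n$ lies below both. So $\Phi$ is a filter. Finally, let $x\in\Phi$ and $I_n\subseteq x\dn$. Choose $x'\in\Phi\cap I_n$ and $z\in W_n$ with $\pi(z)\geq x'$. Then $\pi(z)\in\Phi$, and $f(z)\in I_n$ gives $f(z)\leq x$. Hence $\Phi$ is recurrent.
\end{proof}

\begin{theorem}\label{main}
Let $X$ and $Y$ have the fixed point property. If $X$ or $X^{op}$ is tame, then $X\times Y$ has the fixed point property.
\end{theorem}
\begin{proof}
Dualising both factors if necessary, assume that $X$ is tame. Suppose $F:X\times Y\to X\times Y$ has no fixed point. Since subspaces of $X$ are tame, Proposition \ref{minimal} allows us to assume that $F$ has no ladder. By Lemmas \ref{exists} and \ref{both} there is a recurrent ideal, and hence a maximal one. It is a directed subset of $X$, so it is tame. This contradicts Lemma \ref{not-tame}.
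\end{proof}

The Main Theorem now follows from Proposition \ref{classes}, Theorem \ref{main} and Theorem \ref{height}.

\section{Consequences and questions}

Following \cite{kukiela}, call $X$ a \textit{bounded-paths space} if the lengths of the paths in its comparability graph are bounded. A connected space of this kind has finite height and finite diameter, so Theorem \ref{height} applies to it.

A product of two spaces of finite width may contain an infinite antichain. Our results can nevertheless be iterated, because they put no condition on the second factor.

\begin{corollary}
Suppose that each of the spaces $X_1,\dots,X_n$ has finite width, or is well partially ordered, or is dual to a well partially ordered space, or is a bounded-paths space. Let $Y$ be any space. Then $X_1\times\dots\times X_n\times Y$ has the fixed point property if and only if every factor has it.
\end{corollary}
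\begin{proof}
The factors of a nonempty product are retracts of it. For the converse, apply the Main Theorem $n$ times.
\end{proof}

Tameness was used only to contradict Lemma \ref{not-tame}. The rest of the proof of Theorem \ref{main} works for every space without infinite antichains. The directed set $\mathbb{N}\times\mathbb{N}$ is not tame, so the theorem says nothing about a space containing both this set and its dual. For chain-complete spaces of this kind the result in \cite{niederle} applies, but we do not know the answer in general.

\begin{question}
Does Theorem \ref{main} hold for every $X$ without infinite antichains?
\end{question}

In the proof of Theorem \ref{height} the number $\delta h$ of iterations has to be fixed before the point $y$ is found. This is why both bounds are needed there.

\begin{question}
Does Theorem \ref{height} hold without the assumption on the diameter? Does it hold when $X$ is a finite-paths space in the sense of \cite{kukiela}, that is, when the comparability graph of $X$ has no infinite path?
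\end{question}

\end{document}
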